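\documentclass{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[round]{natbib}

\title[Brownian Sheet Images]{Images of the Brownian Sheet: Two Short Proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\dimh}{\dim_{_\mathscr{H}}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\e}{\varepsilon}
\newcommand{\s}{\sigma}
\renewcommand{\P}{\mathrm{P}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\C}{\mathrm{Cap}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Q}{\mathbf{Q}}

\begin{document}

\begin{abstract}
   Let $B$ be an $N$-parameter Brownian sheet in $\R^d$, and let $F$ be a
   compact subset of $(0,\infty)^N$. We give short proofs of two theorems
   of Khoshnevisan and Xiao:\\
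   \indent{(1)} The volume of $B(F)$ vanishes almost surely precisely when
   the $\frac d2$-dimensional capacity of $F$ vanishes.\\
   \indent{(2)} When $\dimh F>\frac d2$, the set $B(F)$ almost surely has
   interior-points. Finitely many points serve for a whole compact family
   of rotated copies of $F$ in $(0,\infty)^N$.\\
   \indent The proof of (1) rests on one Gaussian convolution and Doob's
   inequality. It also determines $\P\{0\in B(F)\}$ up to a factor of
   $16^N$, whatever $d$ and $F$ may be. The proof of (2) rests on a single
   moment bound, which we obtain by listing the time-points in a random
   order.
\end{abstract}
\maketitle\tableofcontents

\section{Introduction}

Throughout, $B=(B_1,\ldots,B_d)$ is a Brownian sheet indexed by
$\R^N_+=[0,\infty)^N$. Thus $B_1,\ldots,B_d$ are independent, continuous,
centered Gaussian fields, and
\begin{equation}\label{eq:cov}
   \E\left[B_i(s)B_i(t)\right]=\prod_{k=1}^N\min(s_k,t_k).
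\end{equation}
The sheet is identically zero outside the open orthant $T=(0,\infty)^N$.

We write $\lambda_d$ for Lebesgue measure on $\R^d$, and $\mathscr{P}(F)$
for the set of probability measures carried by a Borel set $F$. Energy and
capacity in dimension $\frac d2$ are defined by
\begin{equation}
   I_{d/2}(\mu)=\iint\frac{\mu(ds)\,\mu(dt)}{\|s-t\|^{d/2}},\qquad
   \C_{d/2}(F)=\Big[\inf_{\mu\in\mathscr{P}(F)}I_{d/2}(\mu)\Big]^{-1},
\end{equation}
with the conventions $\inf\varnothing=\infty$ and $1/\infty=0$.

\citet{Hawkes} showed that, for $N=1$, this capacity decides whether
$B(F)$ can have positive Lebesgue measure. The Fourier method of
\citet{Kahane85a} shows that positive capacity is sufficient for every $N$.
Necessity was proved by \citet{Kh99} for $N=2$, and in general by
\citet{KX}. The following combines Theorems 1.1 and 1.2 of the last
paper.\footnote{We use the numbering of the arXiv version. The statements
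there do not mention $T$, but the proofs begin by passing to a cube
$[a,b]^N\subset T$. Section~\ref{sec:final} shows that the boundary of
$\R^N_+$ has to be discounted in this way.}

\begin{theorem}[Khoshnevisan and Xiao]\label{th:main}
   Let $N,d\ge1$. For every compact set $F\subset\R^N_+$ and every
   $x\in\R^d$, the following are equivalent:
   \begin{enumerate}
      \item $\C_{d/2}(F\cap T)>0$;
      \item $\P\{\lambda_d(B(F))>0\}>0$;
      \item $\P\{x\in B(F\cap T)\}>0$.
   \end{enumerate}
\end{theorem}

The hard part is the necessity of (1). The original proof attaches a
filtration to each of $2^N$ partial orders and shows that each of these
filtrations is commuting. It then estimates the variances and the shifted
small-ball probabilities of a family of bridged sheets, and passes twice to
weak limits of approximate hitting distributions. The partial orders,
commuting filtrations, and bridges are also the basis of the recent
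extension by \citet{LX}.

Our first aim is to prove Theorem~\ref{th:main} without these steps. We
deduce it from an explicit estimate. For $s,t\in T$, the correlation of
$B_1(s)$ and $B_1(t)$ is
\begin{equation}\label{eq:rho}
   \rho(s,t)=\exp\Big(-\frac12\sum_{k=1}^N|\log s_k-\log t_k|\Big).
\end{equation}
For $0\le q\le1$ define
\begin{equation}\label{eq:J}
   J_q(\mu)=\iint\frac{\mu(ds)\,\mu(dt)}{(1-q^2\rho(s,t)^2)^{d/2}},\qquad
   \mathscr{C}(F)=\Big[\inf_{\mu\in\mathscr{P}(F)}J_1(\mu)\Big]^{-1}.
\end{equation}

\begin{theorem}\label{th:zero}
   For all $N,d\ge1$ and all compact sets $F\subset T$,
   \begin{equation}
      \mathscr{C}(F)\le\P\{0\in B(F)\}\le16^N\mathscr{C}(F).
   \end{equation}
\end{theorem}

Two choices make the proof short. First, we condition on the single value
$B(s)$, and not on a ``past'' of $s$, so that all directions are handled at
once. Second, we approximate local time by means of Mehler's kernel, whose
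form is preserved by conditioning. The conditional expectation is then an
explicit continuous function of $s$, and at an exact zero of $B$ it
\emph{equals} a potential. Hence there are no error terms to estimate and no
weak limits to take.

Several of the ingredients have a history. For $N=1$,
Theorem~\ref{th:zero} is a form of the Martin-capacity estimate of
\citet{BPP}, who have a better constant. They use the law of a hitting point
as a test measure, as do Khoshnevisan and Xiao, and so do we. The iteration
of Doob's inequality goes back to \citet{Cairoli}. The closest precedent for
our maximal inequality is the method of \citet{FS} and \citet{Salisbury} for
several independent Markov processes, in which one conditions both forward
and backward in time; see also \citet[Section 3]{LPS}.

Our second aim concerns interior-points. \citet{Kaufman} proved that linear
Brownian motion maps every compact set of dimension greater than $\frac12$
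onto a set with nonempty interior. \citet{Pitt} and \citet{Kahane85a}
treated fractional Brownian motion. For the sheet, \citet{Mountford} obtained
the corresponding result for almost every rotation of $F$, and conjectured
it for $F$ itself. This was settled, uniformly over rotations, by
\citet[Theorem 1.4]{KX}.

\begin{theorem}[Khoshnevisan and Xiao]\label{th:interior}
   Let $F\subset\R^N_+$ be a Borel set, and let $\mathscr{U}$ be the set
   of rotations $\theta$ such that $\dimh(\theta F\cap T)>\frac d2$. Almost
   surely, for every compact $\Theta\subset\mathscr{U}$ there are
   $\zeta_1,\ldots,\zeta_m\in\R^d$ such that each of the sets
   $B(\theta F\cap T)$, $\theta\in\Theta$, contains some $\zeta_j$ in its
   interior. In particular, $B(F)$ a.s.\ has interior-points if
   $\dimh(F\cap T)>\frac d2$.
\end{theorem}

The set $\mathscr{R}$ of all rotations with $\theta F\subset\R^N_+$ is
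compact, and the choice $\Theta=\mathscr{R}$ gives the original formulation.
The proviso $\mathscr{R}\subset\mathscr{U}$ says only that dimension is
measured off the boundary of $\R^N_+$. Without it the assertion is false.

The original proof estimates the increments of local time in the space
variable. It uses the generalized H\"older inequality, a lemma of Cuzick and
DuPreez, and an iterated partition of the time-set that keeps track of ``bad
points.'' Further arguments deal with measures that charge a hyperplane, and
with the rotation variable. We bound instead the moments of one dyadic block
of the Fourier inversion integral. All frequencies in such a block are
large, so a single isolated time-point makes the whole integrand small. This
bound replaces all of the steps just listed. We do not pursue the H\"older
exponents of local time that the original proof yields along the way.

The use of high moments of Fourier integrals, and of isolated time-points,
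comes from \citet{Kaufman} and \citet{Kahane85a}. \citet{KWX} adapted that
method to the sheet in their work on Salem sets. Our Lemma~\ref{lem:var} is a
form of the sectorial local-nondeterminism of \citet[Proposition 4.2]{KX}; we
prove it directly. The random ordering in Lemma~\ref{lem:order} is borrowed
from the probabilistic proof of Tur\'an's theorem \citep{AS}.

Sections \ref{sec:half} and \ref{sec:var} contain the tools.
Theorems~\ref{th:zero} and~\ref{th:main} are proved in
Sections~\ref{sec:zero} and~\ref{sec:main}, and depend only on
Section~\ref{sec:half}. Theorem~\ref{th:interior} is proved in
Section~\ref{sec:interior}, and depends only on Section~\ref{sec:var}.
Section~\ref{sec:final} discusses the boundary. Beyond elementary probability
and analysis, we use Doob's $L^2$ inequality and, for
Theorem~\ref{th:interior}, Frostman's lemma and the H\"older continuity of
$B$.

The letter $A$ stands for a positive finite constant whose value may change
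from line to line.

\section{Conditioning on Half-Spaces}\label{sec:half}

\subsection{Mehler's Kernel}
For $t\in T$ let $X(t)=B(t)/\sqrt{t_1\cdots t_N}$. Each $X(t)$ is a standard
normal vector, and each coordinate of $X$ has covariance $\rho$. For
$S\subset T$ let $\F(S)$ be the $\s$-algebra generated by
$\{X(u)\}_{u\in S}$.

Let $\phi_v$ be the density of the normal law $N(0,vI)$ on $\R^d$. For
$0\le q<1$ define
\begin{equation}\label{eq:g}
   g_q(y)=(2\pi)^{d/2}\phi_{1-q^2}(qy)
   =\frac{1}{(1-q^2)^{d/2}}\exp\left(-\frac{q^2\|y\|^2}{2(1-q^2)}\right).
\end{equation}
This is Mehler's kernel with one argument set to zero.

\begin{lemma}\label{lem:mehler}
   Let $t\in T$ and $0\le q<1$. Then $\E[g_q(X(t))]=1$. If
   $s\in S\subset T$ and $\rho(t,u)=\rho(t,s)\rho(s,u)$ for all $u\in S$,
   then
   \begin{equation}\label{eq:mehler}
      \E\left[g_q(X(t))\,\big|\,\F(S)\right]=g_{q\rho(s,t)}(X(s)).
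   \end{equation}
\end{lemma}

\begin{proof}
   If $G$ has law $N(0,wI)$, then $\E[\phi_v(y+G)]=\phi_{v+w}(y)$. Take
   $v=1-q^2$, $y=0$, and $G=qX(t)$ to obtain the first assertion.

   Next let $r=\rho(s,t)$ and $G=q(X(t)-rX(s))$. By hypothesis, $G$ is
   uncorrelated with $X(u)$ for all $u\in S$, so it is independent of
   $\F(S)$. Now $w=q^2(1-r^2)$, and $v+w=1-q^2r^2$. Take $y=qrX(s)$ to obtain
   \eqref{eq:mehler}.
\end{proof}

Given $\mu\in\mathscr{P}(T)$ and $0\le q<1$, define
\begin{equation}
\begin{gathered}
   L_q=\int g_q(X(t))\,\mu(dt),\\
   M_q(s)=\int g_{q\rho(s,t)}(X(s))\,\mu(dt),\qquad
   U_q(s)=\int g_{q\rho(s,t)}(0)\,\mu(dt).
\end{gathered}
\end{equation}
All three integrands are continuous and bounded by $g_q(0)$. By
Lemma~\ref{lem:mehler} with $S=\{s\}$, the process $M_q$ is a continuous
version of $s\mapsto\E[L_q\,|\,X(s)]$. The function $U_q$ is a non-random
potential, and $\int U_q\,d\mu=J_q(\mu)$. It is clear from \eqref{eq:g} that
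\begin{equation}\label{eq:MU}
   M_q(s)\le U_q(s),\quad\text{with equality whenever }B(s)=0.
\end{equation}
Consequently,
\begin{equation}\label{eq:moments}
   \E[L_q]=1,\qquad
   \E[L_q^2]=\int\E\left[g_q(X(s))M_q(s)\right]\mu(ds)\le J_q(\mu).
\end{equation}

\subsection{A Maximal Inequality}
A point is the intersection of $2N$ half-spaces, and the translates of a
half-space are nested. This leads to the following.

\begin{proposition}\label{pr:max}
   For all $\mu\in\mathscr{P}(T)$ and $0\le q<1$,
   \begin{equation}
      \E\Big[\sup_{s\in T}M_q(s)^2\Big]\le16^N\E[L_q^2].
   \end{equation}
\end{proposition}

\begin{proof}
   For $s\in T$ and $1\le k\le N$ let
   \begin{equation}
      H^s_{2k-1}=\{u\in T:u_k\le s_k\},\qquad
      H^s_{2k}=\{u\in T:u_k\ge s_k\},
   \end{equation}
   and let $\mathscr{E}^s_j$ denote conditional expectation given
   $\F(H^s_j)$.

   Let $t\in T$, and let $t'$ be the point of $H^s_j$ nearest to $t$. If
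   $u\in H^s_j$, then each coordinate of $t'$ lies between the corresponding
   coordinates of $t$ and $u$. Hence $\rho(t,u)=\rho(t,t')\rho(t',u)$ by
   \eqref{eq:rho}, and Lemma~\ref{lem:mehler} gives
   \begin{equation}
      \mathscr{E}^s_j\,g_q(X(t))=g_{q\rho(t,t')}(X(t')).
   \end{equation}
   The right side has the same form as $g_q(X(t))$, so we can iterate. The
   effect of $\mathscr{E}^s_{2k}\mathscr{E}^s_{2k-1}$ is to replace $t_k$ by
   $s_k$, and to multiply the index of $g$ by
   $\exp(-\frac12|\log s_k-\log t_k|)$. After doing this for
   $k=1,\ldots,N$ we arrive at $g_{q\rho(s,t)}(X(s))$. Integration with
   respect to $\mu(dt)$ yields
   \begin{equation}\label{eq:factor}
      M_q(s)=\mathscr{E}^s_{2N}\cdots\mathscr{E}^s_1L_q\qquad\text{a.s.}
   \end{equation}

   Put $Z_0=L_q$ and $Z_j=\sup_{s\in T\cap\Q^N}\mathscr{E}^s_jZ_{j-1}$ for
   $1\le j\le2N$. For fixed $j$, the $\s$-algebras $\F(H^s_j)$ are totally
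   ordered by inclusion. Doob's inequality, applied to finitely many of them
   at a time, gives $\E[Z_j^2]\le4\E[Z_{j-1}^2]$. Therefore
   $\E[Z_{2N}^2]\le16^N\E[L_q^2]$. Conditional expectations preserve order,
   so \eqref{eq:factor} shows that a.s.\ $0\le M_q(s)\le Z_{2N}$ for all
   rational $s\in T$. By continuity this holds for all $s\in T$.
\end{proof}

\section{Variances and Orderings}\label{sec:var}

This section is needed only for Theorem~\ref{th:interior}. Fix $0<a<b$ and
$t^1,\ldots,t^n\in[a,b]^N$. Set $t^0=0$ and $c=a^{N-1}/2$. For
$1\le j\le n$ and $I\subset\{1,\ldots,n\}\setminus\{j\}$ define
\begin{equation}\label{eq:delta}
   \delta(j,I)=\max_{1\le k\le N}\ \min_{i\in I\cup\{0\}}|t^j_k-t^i_k|.
\end{equation}
This is the $\ell^\infty$-distance from $t^j$ to the grid
$\prod_{k=1}^N\{t^i_k:i\in I\cup\{0\}\}$, which has at most $n^N$ points. It
is at most $b$, and does not increase when $I$ is enlarged. Define also
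\begin{equation}
   \delta_j=\delta(j,\{1,\ldots,n\}\setminus\{j\}),\qquad
   \delta_*=\max_{1\le j\le n}\delta_j.
\end{equation}
For $\overline\xi=(\xi^1,\ldots,\xi^n)\in(\R^d)^n$, let $V(\overline\xi)$
be the variance of $\sum_{j=1}^n\xi^j\cdot B(t^j)$.

\begin{lemma}\label{lem:var}
   For every $j$, we have $V(\overline\xi)\ge c\,\delta_j\|\xi^j\|^2$.
\end{lemma}

\begin{proof}
   By \eqref{eq:cov}, $V(\overline\xi)=\int_{\R^N_+}\|f(u)\|^2\,du$, where
   $f=\sum_{i=1}^n\xi^i\1_{[0,t^i]}$. Let $k$ attain the maximum that defines
   $\delta_j$, and consider only those $u$ with $u_\ell\le a$ for all
   $\ell\ne k$. For them, $f(u)=\sum_i\xi^i\1_{\{u_k\le t^i_k\}}$. This
   equals a constant vector $v$ when $t^j_k<u_k<t^j_k+\delta_j$, and equals
   $v+\xi^j$ when $t^j_k-\delta_j<u_k<t^j_k$. Since $\delta_j\le t^j_k$,
   both regions have volume $a^{N-1}\delta_j$. Finally,
   $\|v\|^2+\|v+\xi^j\|^2\ge\frac12\|\xi^j\|^2$.
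\end{proof}

For a permutation $\s$ of $\{1,\ldots,n\}$ define
\begin{equation}
   D_\s=\prod_{j=1}^n\delta\big(\s(j),\{\s(1),\ldots,\s(j-1)\}\big).
\end{equation}
Lemma~\ref{lem:var}, applied to the points with indices in $I\cup\{j\}$,
shows that the conditional variance of $B_1(t^j)$ given
$\{B_1(t^i)\}_{i\in I}$ is at least $c\,\delta(j,I)$. Let $\Sigma$ be the
covariance matrix of $B_1(t^1),\ldots,B_1(t^n)$. Its determinant is the
product of the successive conditional variances, taken in any order. Hence,
for every $\s$,
\begin{equation}\label{eq:gauss}
   \int_{\R^{nd}}e^{-V(\overline\xi)/4}\,d\overline\xi
   =\frac{(4\pi)^{nd/2}}{(\det\Sigma)^{d/2}}
   \le\Big(\frac{4\pi}{c}\Big)^{nd/2}D_\s^{-d/2}.
\end{equation}

We are free to choose $\s$, and we do so as follows.

\begin{lemma}\label{lem:order}
   There is a permutation $\s$ such that
   $D_\s\le b^n(\delta_*/b)^{n/(N+1)}$.
\end{lemma}

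\begin{proof}
   For each $j$, keep one minimizing index per coordinate in the definition
   of $\delta_j$, and discard the index $0$. This gives a set $I_j\not\ni j$
   of at most $N$ indices with $\delta(j,I_j)=\delta_j\le\delta_*$. In a
   uniformly random ordering of $\{1,\ldots,n\}$, the index $j$ comes after
   all of $I_j$ with probability at least $1/(N+1)$. So in some ordering this
   happens for at least $n/(N+1)$ indices $j$. The corresponding factors of
   $D_\s$ are at most $\delta_*\le b$, and the others are at most $b$.
\end{proof}

\section{Proof of Theorem~\ref{th:zero}}\label{sec:zero}

Let $\Lambda$ denote the event $\{0\in B(F)\}$.

\subsection{The Lower Bound}
Suppose $\mu\in\mathscr{P}(F)$ and $J_1(\mu)<\infty$. By
\eqref{eq:moments}, $\E[L_q^2]\le J_1(\mu)$ for all $q<1$, so the $L_q$ are
uniformly integrable. Off $\Lambda$ we have $\min_F\|X\|>0$, and then
$L_q\to0$ as $q\uparrow1$ by \eqref{eq:g}. Hence
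\begin{equation}
   1=\lim_{q\uparrow1}\E[L_q\1_\Lambda]\le\sqrt{J_1(\mu)\,\P(\Lambda)}.
\end{equation}
It follows that $\P(\Lambda)\ge\mathscr{C}(F)$.

\subsection{The Upper Bound}
Suppose $\P(\Lambda)>0$. On $\Lambda$, let $\tau$ be the lexicographically
smallest zero of $B$ in $F$.\footnote{It is measurable, because compactness
gives $\tau_k=\lim_{n\to\infty}\min_{t\in F}\{t_k+n\|B(t)\|
+n\sum_{j<k}|t_j-\tau_j|\}$.} Let $\mu\in\mathscr{P}(F)$ be the conditional
law of $\tau$ given $\Lambda$. By \eqref{eq:MU}, $M_q(\tau)=U_q(\tau)$ on
$\Lambda$. Jensen's inequality, Proposition~\ref{pr:max}, and
\eqref{eq:moments} now give
\begin{equation}
   \P(\Lambda)J_q(\mu)^2\le\P(\Lambda)\int U_q^2\,d\mu
   =\E\left[M_q(\tau)^2\1_\Lambda\right]\le16^NJ_q(\mu).
\end{equation}
Since $1\le J_q(\mu)<\infty$ for $q<1$, we obtain
$\P(\Lambda)J_q(\mu)\le16^N$. Let $q\uparrow1$. By monotone convergence,
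$\P(\Lambda)\le16^N/J_1(\mu)\le16^N\mathscr{C}(F)$.\qed

\section{Proof of Theorem~\ref{th:main}}\label{sec:main}

The sets $F\cap[1/n,n]^N$ increase to $F\cap T$, and
$B(F\setminus T)\subset\{0\}$. So each of (1), (2), and (3) holds for $F$ if
and only if it holds for one of these sets. [For (1), restrict and normalize
a measure of finite energy.] We may therefore assume that
$F\subset[a,b]^N$, where $0<a<b$.

Because $ze^{-z}\le1-e^{-z}\le z$ for $z\ge0$, \eqref{eq:rho} implies that
\begin{equation}
   \frac{a^N}{b^{N+1}}\,\|s-t\|\le1-\rho(s,t)^2\le\frac{\sqrt N}{a}\,\|s-t\|
   \qquad\text{for all }s,t\in[a,b]^N.
\end{equation}
Thus (1) is equivalent to $\mathscr{C}(F)>0$. By Theorem~\ref{th:zero}, it
is equivalent to (3) with $x=0$.

It remains to show that (2) and (3) are equivalent for every $x$. The
argument for this is the known one; compare \citet{Kahane85b} and
\citet[Proposition 7.1]{KX}. Let $\mathbf{a}=(a,\ldots,a)$. By
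\eqref{eq:cov}, $B(\mathbf{a})$ is independent of the process
$\{B(t)-B(\mathbf{a})\}_{t\in F}$. If $G$ denotes the range of this process,
then
\begin{equation}
   \P\{x\in B(F)\}=\E\int_G\phi_{a^N}(x-y)\,dy.
\end{equation}
The integrand is strictly positive, and $\lambda_d(G)=\lambda_d(B(F))$. So
the right side is positive if and only if (2) holds.\qed

\section{Proof of Theorem~\ref{th:interior}}\label{sec:interior}

\subsection{A Reduction}
Frostman's lemma \citep[Theorem 8.8]{Mattila} implies the following: If
$E\subset\R^N$ is Borel and $0<\alpha<\dimh E$, then some probability measure
on a compact subset of $E$ gives mass at most $Ar^\alpha$ to every ball of
radius $r$.

Fix $\theta_0\in\mathscr{U}$, and apply this to $E=F\cap\theta_0^{-1}T$, with
$\frac d2<\beta<\alpha<\dimh E$. After summing over dyadic shells, we obtain a
compact set $K\subset E$ and $\mu\in\mathscr{P}(K)$ such that
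\begin{equation}\label{eq:frostman}
   \sup_{s\in\R^N}\int\frac{\mu(dt)}{\|s-t\|^\beta}<\infty.
\end{equation}
Since $\theta_0K$ is a compact subset of $T$, there are $0<a<b$ and a compact
neighborhood $\mathscr{N}$ of $\theta_0$ in the rotation group such that
$\theta K\subset[a,b]^N$ for all $\theta\in\mathscr{N}$.

Countably many such neighborhoods cover $\mathscr{U}$ with their interiors,
and finitely many of these cover any given compact subset of $\mathscr{U}$.
So it suffices to find, almost surely, a finite set that meets the interior of
$B(\theta K)$ for every $\theta\in\mathscr{N}$.

\subsection{The Moment Bound}
For $R\ge1$, $x\in\R^d$, and $\theta\in\mathscr{N}$ define
\begin{equation}\label{eq:lR}
   l_R(x,\theta)=\frac1{(2\pi)^d}\int_{\|\xi\|\le R}\int_K
   e^{i\xi\cdot(B(\theta t)-x)}\,\mu(dt)\,d\xi,
   \qquad\Delta_R=l_{2R}-l_R.
\end{equation}
These functions are continuous, and they are real by the symmetry
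$\xi\mapsto-\xi$. Put $\eta=(\beta-\frac d2)/(N+1)>0$.

\begin{proposition}\label{pr:block}
   For every even $n\ge2$ there is a constant $A$, independent of
   $(R,x,\theta)$, such that
   \begin{equation}
      \E\left[\Delta_R(x,\theta)^n\right]\le AR^{-2\eta n}.
   \end{equation}
\end{proposition}

\begin{proof}
   Rotating $\mu$ does not change the supremum in \eqref{eq:frostman}, so we
   may assume that $\theta$ is the identity and $K\subset[a,b]^N$. We use the
   notation of Section~\ref{sec:var} for $\overline t=(t^1,\ldots,t^n)$.

   Each factor of $D_\s$ is the $\ell^\infty$-distance from $t^{\s(j)}$ to a
   set of at most $n^N$ points that depends only on
   $t^{\s(1)},\ldots,t^{\s(j-1)}$. Integrate in the order
   $t^{\s(n)},\ldots,t^{\s(1)}$, using \eqref{eq:frostman} each time, to find
   that
   \begin{equation}\label{eq:Dint}
      \int\sum_\s D_\s^{-\beta}\,\mu^n(d\overline t)\le A.
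   \end{equation}

   Next, expand the $n$th power of $\Delta_R$, take expectations, and then
   take absolute values. This yields
   \begin{equation}\label{eq:expand}
      \E\left[\Delta_R(x,\theta)^n\right]
      \le\int\mathscr{M}(\overline t)\,\mu^n(d\overline t),
      \quad\text{where}\quad
      \mathscr{M}(\overline t)=\int_{\min_j\|\xi^j\|>R}
      e^{-V(\overline\xi)/2}\,d\overline\xi.
   \end{equation}
   Given $\overline t$, choose $\s$ by Lemma~\ref{lem:order}, so that
   $D_\s^{\beta-d/2}\le A\delta_*^{\eta n}$. By \eqref{eq:Dint}, $D_\s$, and
   hence $\delta_*$, is positive for almost every $\overline t$. By
   Lemma~\ref{lem:var}, $V\ge cR^2\delta_*$ on the domain of integration of
   $\mathscr{M}$. Write $e^{-V/2}=e^{-V/4}e^{-V/4}$, and use this bound for
   one factor and \eqref{eq:gauss} for the other:
   \begin{equation}
      \mathscr{M}(\overline t)\le Ae^{-cR^2\delta_*/4}D_\s^{-d/2}
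      \le A(R^2\delta_*)^{-\eta n}D_\s^{-d/2}
      \le AR^{-2\eta n}D_\s^{-\beta}.
   \end{equation}
   The proposition follows from this, \eqref{eq:Dint}, and
   \eqref{eq:expand}.
\end{proof}

\subsection{Conclusion of the Proof}
By Kolmogorov's continuity theorem, $B$ is a.s.\ H\"older continuous of order
$\frac13$ on $[a,b]^N$. So \eqref{eq:lR} provides a finite random variable
$Y$, not depending on $R$, such that
\begin{equation}\label{eq:crude}
   |\Delta_R(x,\theta)-\Delta_R(x',\theta')|\le YR^{d+1}\e^{1/3}
\end{equation}
whenever $(x,\theta)$ and $(x',\theta')$ are points of
$\R^d\times\mathscr{N}\subset\R^{d+N^2}$ at distance at most $\e\le1$.

Take $\e=R^{-3(d+2)}$. The set $\{\|x\|\le R\}\times\mathscr{N}$ contains a
non-random $\e$-net of at most $AR^\kappa$ points, where $\kappa$ depends only
on $N$ and $d$. By Proposition~\ref{pr:block} and Markov's inequality, the
probability that $|\Delta_R|>R^{-\eta}$ somewhere on this net is at most
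$AR^{\kappa-\eta n}$. Choose an even $n>\kappa/\eta$. The Borel--Cantelli
lemma and \eqref{eq:crude} show that a.s., for all large $R$ of the form
$2^k$,
\begin{equation}
   \sup_{\|x\|\le R,\ \theta\in\mathscr{N}}|\Delta_R(x,\theta)|
   \le R^{-\eta}+YR^{-1}.
\end{equation}
Hence $l_{2^k}$ a.s.\ converges locally uniformly on
$\R^d\times\mathscr{N}$ to a continuous function $l$. Fix a sample path for
which this is so.

For $\theta\in\mathscr{N}$, let $\nu_\theta$ be the image of $\mu$ under
$t\mapsto B(\theta t)$. If $\psi$ is smooth and compactly supported, then
Fourier inversion for $\psi$ shows that
$\int\psi(x)l_R(x,\theta)\,dx\to\int\psi\,d\nu_\theta$ as $R\to\infty$. Thus
$l(\cdot,\theta)$ is a continuous density for $\nu_\theta$, which is a
probability measure on the compact set $B(\theta K)$. It follows that
$\{x:l(x,\theta)>0\}$ is a nonempty open subset of $B(\theta K)$.

In particular, the relatively open sets
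$\{\theta\in\mathscr{N}:l(\zeta,\theta)>0\}$ cover $\mathscr{N}$ as $\zeta$
ranges over $\R^d$. A finite subcover supplies the points
$\zeta_1,\ldots,\zeta_m$.\qed

\section{A Final Remark}\label{sec:final}

We show that the conditions involving $T$ in Theorems~\ref{th:main}
and~\ref{th:interior} cannot be dropped. Let $N=2$ and $d=1$. A segment of a
coordinate axis has dimension one and positive $\frac12$-dimensional capacity,
but its image is $\{0\}$. So both theorems must refer to $F\cap T$.

Now let $F=\{(r,r):1\le r\le2\}$, which lies in $T$. A rotation
$\theta_\infty$ through $45^\circ$ carries $F$ into an axis. Then
$\theta_\infty\in\mathscr{R}$, but $B(\theta_\infty F)$ has no
interior-points. So the condition on dimension is needed for each
$\theta\in\Theta$, and not only for the identity.

The compactness of $\Theta$ is needed as well. Choose
$\theta_n\to\theta_\infty$ with $\theta_nF\subset T$. The sets
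$B(\theta_nF)$ shrink to $\{0\}$, so a finite set can meet all of them only if
$0\in B(\theta_nF)$ for all large $n$. The process
$r\mapsto B(\theta_n(r,r))$ has the law of a constant multiple of
$r\mapsto W(r^2)$, where $W$ is linear Brownian motion. By Fatou's lemma,
\begin{equation}
   \P\{0\in B(\theta_nF)\text{ for all large }n\}\le\P\{0\in W([1,4])\}<1.
\end{equation}

\begin{thebibliography}{99}

\bibitem[Alon and Spencer(2016)]{AS}
   Alon, N. and Spencer, J.~H. (2016).
   \emph{The Probabilistic Method}, 4th ed. Wiley, Hoboken.

\bibitem[Benjamini, Pemantle, and Peres(1995)]{BPP}
   Benjamini, I., Pemantle, R., and Peres, Y. (1995).
   Martin capacity for Markov chains.
   \emph{Ann. Probab.} \textbf{23}, 1332--1346.

\bibitem[Cairoli(1970)]{Cairoli}
   Cairoli, R. (1970).
   Une in\'egalit\'e pour martingales \`a indices multiples et ses
   applications. \emph{S\'eminaire de Probabilit\'es IV},
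   Lecture Notes in Math. \textbf{124}, Springer, 1--27.

\bibitem[Fitzsimmons and Salisbury(1989)]{FS}
   Fitzsimmons, P.~J. and Salisbury, T.~S. (1989).
   Capacity and energy for multiparameter Markov processes.
   \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} \textbf{25}, 325--350.

\bibitem[Hawkes(1977)]{Hawkes}
   Hawkes, J. (1977).
   Local properties of some Gaussian processes.
   \emph{Z. Wahrsch. Verw. Gebiete} \textbf{40}, 309--315.

\bibitem[Kahane(1985a)]{Kahane85a}
   Kahane, J.-P. (1985a).
   \emph{Some Random Series of Functions}, 2nd ed.
   Cambridge University Press.

\bibitem[Kahane(1985b)]{Kahane85b}
   Kahane, J.-P. (1985b).
   Ensembles al\'eatoires et dimensions.
   \emph{Recent Progress in Fourier Analysis} (El Escorial, 1983),
   North-Holland, 65--121.

\bibitem[Kaufman(1975)]{Kaufman}
   Kaufman, R. (1975).
   Fourier analysis and paths of Brownian motion.
   \emph{Bull. Soc. Math. France} \textbf{103}, 427--432.

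\bibitem[Khoshnevisan(1999)]{Kh99}
   Khoshnevisan, D. (1999).
   Brownian sheet images and Bessel--Riesz capacity.
   \emph{Trans. Amer. Math. Soc.} \textbf{351}, 2607--2622.

\bibitem[Khoshnevisan, Wu, and Xiao(2006)]{KWX}
   Khoshnevisan, D., Wu, D., and Xiao, Y. (2006).
   Sectorial local non-determinism and the geometry of the Brownian sheet.
   \emph{Electron. J. Probab.} \textbf{11}, 817--843.

\bibitem[Khoshnevisan and Xiao(2007)]{KX}
   Khoshnevisan, D. and Xiao, Y. (2007).
   Images of the Brownian sheet.
   \emph{Trans. Amer. Math. Soc.} \textbf{359}, 3125--3151.
   arXiv:math/0409491.

\bibitem[Lee and Xiao(2025)]{LX}
   Lee, C.~Y. and Xiao, Y. (2025).
   Hitting probabilities, thermal capacity, and Hausdorff dimension results
   for the Brownian sheet. arXiv:2501.14255.

\bibitem[Lyons, Peres, and Schramm(2003)]{LPS}
   Lyons, R., Peres, Y., and Schramm, O. (2003).
   Markov chain intersections and the loop-erased walk.
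   \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} \textbf{39}, 779--791.

\bibitem[Mattila(1995)]{Mattila}
   Mattila, P. (1995).
   \emph{Geometry of Sets and Measures in Euclidean Spaces}.
   Cambridge University Press.

\bibitem[Mountford(1989)]{Mountford}
   Mountford, T.~S. (1989).
   A relation between Hausdorff dimension and a condition on time sets for
   the image by the Brownian sheet to possess interior-points.
   \emph{Bull. London Math. Soc.} \textbf{21}, 179--185.

\bibitem[Pitt(1978)]{Pitt}
   Pitt, L.~D. (1978).
   Local times for Gaussian vector fields.
   \emph{Indiana Univ. Math. J.} \textbf{27}, 309--330.

\bibitem[Salisbury(1996)]{Salisbury}
   Salisbury, T.~S. (1996).
   Energy, and intersections of Markov chains.
   \emph{Random Discrete Structures}, IMA Vol. Math. Appl. \textbf{76},
   Springer, 213--225.

\end{thebibliography}

\end{document}
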